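# Central Heavy Hadrons between Two Ladders: A Next-to-Leading Viewpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NLL/NLO⁺ hybrid factorization for forward-plus-central dihadron production resums the rapidity interval ΔY, but treats the emission of the central hadron at fixed order. With the cuts proposed for an FPF + LHC coincidence that hadron has $x\sim10^{-3}$, so $\ln(1/x)$ is as large as ΔY. We resum both logarithms at next-to-leading accuracy, for the rapidity-interval rate and for every azimuthal harmonic. The new ingredient is the NLO doubly off-shell vertex for an identified hadron. We derive it for gluon and quark fragmentation, in the $\overline{\rm MS}$ scheme and at finite $N_c$, in terms of elementary functions. It reproduces the two-loop cusp constant and the known on-shell emission densities. We also convert the leading small-$x$ tower of each fragmentation channel to collinear factorization and match it to the NLL/NLO⁺ result.

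**Keywords:** Heavy flavor; QCD resummation; Small $x$; Fragmentation; Forward Physics Facilities

## 1 Introduction

Two hadrons separated by a large rapidity interval probe the semi-hard regime of QCD. The Balitsky–Fadin–Kuraev–Lipatov (BFKL) equation resums powers of $\alpha_s\Delta Y$ at leading (LL) and next-to-leading (NLL) logarithmic accuracy [2,3]. In the hybrid factorization, its Green's function connects two emission functions built from collinear parton densities (PDFs) and fragmentation functions (FFs). These are known at next-to-leading order (NLO) [4].

Celiberto [1] used this NLL/NLO⁺ framework for a pion or $D^*$ meson produced with a bottomed hadron. In one of his setups the meson is detected at a Forward Physics Facility (FPF) and the bottomed hadron in an LHC barrel. Recent heavy-flavor applications have the same formal accuracy [5]. Threshold logarithms, which affect the far-forward particle, are studied in Refs. [6].

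The central particle brings a different large logarithm. The cuts of Ref. [1] are $20<|q_H|/{\rm GeV}<60$ and $|y_H|<2.4$ at $\sqrt s=14$ TeV. They give $1.3\times10^{-4}\lesssim x_H\lesssim4.7\times10^{-2}$. At $y_H=0$ and $|q_H|=20$ GeV one has $\ln(1/x_H)\simeq6.6$, while $\Delta Y=6$–$7$. A second ladder therefore develops between the central hadron and the backward proton. An NLO emission function contains only the first of its logarithms.

Two ladders must be joined by a doubly off-shell vertex. For a *jet*, the NLO vertex was constructed by Ostrovsky [7] and by Bartels, Sabio Vera and Schwennsen [8]. The leading-order (LO) vertex has been combined with NLL ladders in three-jet production [9]. Chernyshev, Nefedov and Saleev matched NLL evolution in ΔY to high-energy factorization for dijets [10]. In collinear factorization, the Catani–Hautmann resummation [11] has been extended to photons and to massive quarks [12].

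To our knowledge, the NLO central vertex for an *identified hadron* has not been given. It is essential for heavy flavors: the LO vertex emits only a gluon, so the heavy-quark FF first enters at NLO.

We obtain three results.

1. The NLO central-hadron vertex, Eqs. (25)–(27), with the rapidity of the untagged parton integrated in closed form.
2. The angular coefficients at NLL in both ΔY and $\ln(1/x_H)$, Eqs. (11)–(13), in terms of the unintegrated gluon distribution (UGD).
3. The all-order leading small-$x$ terms of the $\overline{\rm MS}$ emission function for every conformal spin, matched to NLO, Eqs. (31)–(34).

The work is analytic, and we report no numerical predictions.

Section 2 sets up the factorization, Section 3 derives the vertex, and Section 4 connects it to collinear PDFs. Section 5 concludes. The appendices contain checks.

## 2 Hybrid factorization with two ladders

We fix the notation (Section 2.1), state the published inputs (Section 2.2), and build the cross section (Section 2.3).

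### 2.1 Kinematics

The reaction is

$$p+p\to{\cal M}(q_M,y_M)+{\cal X}+{\cal H}(q_H,y_H),\tag{1}$$

with $\Delta Y=y_M-y_H$ and $x_H=|q_H|e^{-y_H}/\sqrt s$. All momenta below are transverse and Euclidean. As in Ref. [1], quark masses are neglected in the hard process.

The hadron $\cal H$ comes from a parton with momentum $p=q_H/z_H$ and rapidity $y_H$. This parton is produced by two Reggeons. They have incoming momenta $a$, from the side of $\cal M$, and $b$, from the backward proton. At NLO there may also be an untagged parton with momentum $k$ and rapidity $y_H+\eta$. Thus $\Delta\equiv a+b=p+k$. We define

$$
\begin{gathered}
r=|p||k|,\quad \xi=\frac{|k|}{|p|},\quad z=1-\bar z=\frac1{1+\xi},\quad w=e^\eta,\quad \phi=\phi_k-\phi_p\in(0,2\pi),\quad \phi_{ab}=\phi_a-\phi_b,\\
T=(a-p)^2,\quad U=(a-k)^2,\quad s_j=r\Big(w+\frac1w\Big)+m_j,\quad m_1=-2p\cdot k,\quad m_2=p^2+k^2 .
\end{gathered}\tag{2}
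$$

Here $s_1$ is the squared mass of the pair, and $s_2-s_1=\Delta^2$.

We work in $4+2\epsilon$ dimensions, with $N\equiv N_c$, $\bar\alpha_s=\alpha_sN/\pi$ and $\beta_0=(11N-2n_f)/3$.

### 2.2 Perturbative inputs

**Multi-Regge form** [13]. At NLL the final state is a chain of clusters ordered in rapidity. A central cluster contains one gluon or two partons. The fully differential cross section is a product of one density per cluster and a factor $\exp[2\omega_g(q^2)\,\delta y]$ per gap, where $\omega_g$ is the gluon trajectory.

**One gluon** [14]. The density per $d^{2+2\epsilon}p\,dy$ is $\rho(p)(1+\delta_V)$, where

$$
\rho(p)=\frac{\bar\alpha_s}{\pi}\frac{(\pi e^{\gamma_E}\mu^2)^{-\epsilon}}{p^2},\qquad
\delta_V=\frac{\bar\alpha_s}{4}\left[-\frac2{\epsilon^2}\Big(\frac{p^2}{\mu^2}\Big)^{\epsilon}+\frac{\beta_0}{N\epsilon}+\frac{5\pi^2}{6}+v\right].\tag{3}
$$

With $\ell=\ln(a^2/b^2)$,

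$$
v=-\ell^2+\frac{\beta_0}{N}\frac{\Delta^2\ell}{a^2-b^2}
+\frac{\Delta^2}{3}\Big(1-\frac{n_f}{N}\Big)\left[\Big(\frac{a^2}{b^2}-\frac{b^2}{a^2}-2\ell\Big)\frac{2a^2b^2-a\!\cdot\! b\,(a^2+b^2+4a\!\cdot\! b)}{(a^2-b^2)^3}+\frac{a\cdot b}{a^2b^2}\right].\tag{4}
$$

The term $-\ell^2$ is not displayed in Eq. (24) of the preprint of Ref. [7]. It belongs to the one-loop vertex, and Appendix B confirms that it is needed.

**Two partons** [15]. The density per $d^{2+2\epsilon}p\,dy\,d^{2+2\epsilon}k\,d\eta$ is

$$\rho(p)\rho(k)\,[\delta_{ig}+r^2F_i].\tag{5}$$

The label $i=g$ denotes two gluons. There is no symmetry factor, because either gluon may be tagged. The label $i=q$ denotes a tagged quark or antiquark of one flavor. Regrouping the expressions of Leonidov and Ostrovsky (Appendix A of Ref. [7]) gives

$$
\begin{aligned}
F_g&=F_0-X-Y+(1+\epsilon)\frac{A^2+B^2+(A+B)^2}{4a^2b^2},\\
8NF_q&=Y-\frac{A^2+B^2}{a^2b^2}-\frac1{N^2}\left[X-\frac{(A+B)^2}{a^2b^2}\right].
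\end{aligned}\tag{6}
$$

The building blocks are

$$
\begin{gathered}
X=\frac1{(T+rw)(U+r/w)},\qquad Y=\frac1{s_1s_2}\left[\frac{T+r/w}{T+rw}+\frac{U+rw}{U+r/w}\right],\\
F_0=\frac1{4r^2}\left[(a^2b^2-TU+r^2)X-\frac{m_1}{s_1}-\frac{m_2}{s_2}\right]
+\frac1{4s_1s_2}\left[\frac{a^2+b^2+\lambda_Tr/w}{T+rw}+\frac{a^2+b^2+\lambda_Urw}{U+r/w}\right],
\end{gathered}\tag{7}
$$

with $\lambda_T=a^2/p^2+b^2/k^2$ and $\lambda_U=a^2/k^2+b^2/p^2$, and

$$
\begin{gathered}
A=\frac{T}{T+rw}-\Omega,\qquad B=\Omega-\frac{r}{r+Uw},\qquad \Omega=\frac12-\frac{E}{2s_1},\\
E=(a-b)\cdot(p-k)-\frac{(a^2-b^2)(p^2-k^2)}{s_2}+2r\sinh\eta\,\Big(1-\frac{a^2+b^2}{s_2}\Big).
\end{gathered}\tag{8}
$$

### 2.3 Cross section resummed at NLL in both intervals

The argument follows the one used for jets [7,8].

The term $\delta_{ig}$ in Eq. (5) is what a chain of single gluons gives when the gaps are allowed to be small. We absorb it into that chain. The remainders $F_i$ decay exponentially in $|\eta|$, so

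$$W_i=\langle F_i\rangle,\qquad \langle\,\cdot\,\rangle\equiv\int_{-\infty}^{\infty}d\eta\,(\cdot),$$

needs no rapidity cutoff.

A correlated pair then acts as a vertex of order $\alpha_s^2$ that is local in rapidity. Moving it by $O(\eta)$, or changing the Regge factor across it, costs another power of $\alpha_s$ without a logarithm. Such changes are beyond NLL.

Summing over untagged clusters in an interval $\delta y$ gives $e^{\delta y\,K}$. Here $K=2\omega_g+K_r$ is the NLL kernel [3], with

$$K_r=\rho(\Delta)(1+\delta_V)+\int d^{2+2\epsilon}p\;\rho(p)\rho(k)\,r^2\Big(\tfrac12W_g+n_fW_q\Big).\tag{9}$$

The tagged parton is either a single gluon or a member of a pair. In the second case we place the pair at $y_H$. The clusters on its two sides then exponentiate independently.

The tagged cluster contributes $\rho(p)\,{\cal V}_i$. At fixed $p$ and $b$, this is a distribution in $k$, acting on a test function $f$ as

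$${\cal V}_i[f]=\delta_{ig}(1+\delta_V)f(0)+\int d^{2+2\epsilon}k\,\rho(k)\,r^2W_i\,f(k)+\text{FF counterterm}.\tag{10}$$

In every term $a=p+k-b$.

The clusters below $y_H$, together with the proton impact factor $\Phi_P$ at a starting rapidity $y_0$, define the UGD:

$$\frac{{\cal F}(b^2,y_H)}{b^2}=\frac{\sqrt{N^2-1}}{4\pi^2}\Big[e^{(y_H-y_0)K}\,\frac{\Phi_P}{q^2}\Big](b).$$

With this normalization, $\rho(p)$ times the lower ladder equals $(\Phi_g/p^2)\,{\cal F}/(\pi b^2)$. Here $\Phi_g=4\pi\alpha_sN/\sqrt{N^2-1}$ is the Born gluon impact factor.

We now project on the LL eigenfunctions of the upper ladder. With $\gamma=i\nu-\frac12$, this selects

$$f_{n\nu}(k)=(a^2/p^2)^\gamma\,e^{in(\phi_a-\phi_p)}.$$

The emission function, normalized as in Ref. [1], is

$$c_H(n,\nu)=\frac2{x_H}\sqrt{\frac N{C_F}}\sum_{i=g,q,\bar q}\int_{x_H}^1dz_H\,D_i^{\cal H}(z_H,\mu_F)\,(p^2)^\gamma\,{\cal E}_i,\tag{11}$$

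$${\cal E}_i=\int\frac{d^2b}{\pi b^2}\,{\cal F}(b^2,y_H)\,{\cal V}_i[f_{n\nu}].\tag{12}$$

The upper ladder is the usual one. The angular coefficients are therefore

$$
\begin{aligned}
{\cal C}_n=\frac{e^{\Delta Y}}{s}\,\alpha_s^2\int d\nu\;e^{\bar\alpha_s\Delta Y\chi^{\rm NLL}(n,\nu)}\Big\{c_Mc_H^*
+\bar\alpha_s^2\Delta Y\frac{\beta_0}{4N}\chi\Big[&\frac i2\big(c_H^*\partial_\nu c_M-c_M\partial_\nu c_H^*\big)\\
&+c_Mc_H^*\ln(|q_M||q_H|)\Big]\Big\}.
\end{aligned}\tag{13}
$$

Here $\chi=2\psi(1)-\psi(\frac n2-\gamma)-\psi(\frac n2+1+\gamma)$, and $\chi^{\rm NLL}$ is the NLL characteristic function as defined in Ref. [1]. The function $c_M$ is the NLO emission function of Ref. [4]. Its energy scale $s_0$ is set to the squared transverse momentum of the fragmenting parton, so that the ladder starts at $y_M$.

Equation (13) contains the LL terms $\alpha_s^j\,\Delta Y^m\ln^{j-m}(1/x_H)$ for all $j$ and $m$, and all terms with one more power of $\alpha_s$.

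Let $C_n$ be ${\cal C}_n$ integrated over the cuts at fixed ΔY. The rapidity-interval rate is $C_0$. With $\varphi=\phi_M-\phi_H-\pi$, the angular multiplicity is

$$\frac1{2\pi}\Big[1+2\sum_{n\ge1}\frac{C_n}{C_0}\cos n\varphi\Big].$$

## 3 The central-hadron vertex at NLO

We compute $W_i$ (Section 3.1), extract its singular limits (Section 3.2), and evaluate Eq. (10) (Section 3.3).

### 3.1 Rapidity integral in closed form

Let $Z$ stand for $T$ or $U$. Partial fractions in $rw$ give

$$I_1\equiv\Big\langle\frac1{s_1}\Big\rangle=\frac{\pi-\phi}{r\sin\phi},\qquad I_2\equiv\Big\langle\frac1{s_2}\Big\rangle=\frac{\ln(p^2/k^2)}{p^2-k^2},\qquad\langle X\rangle=\frac{\ln(TU/r^2)}{TU-r^2},\tag{14}$$

$$J_j(Z)\equiv\Big\langle\frac1{s_j(Z+rw)}\Big\rangle=\frac{\ln(r/Z)+(Z-m_j/2)I_j}{Z^2-m_jZ+r^2}.$$

Next use $1/(s_1s_2)=(1/s_1-1/s_2)/\Delta^2$ and $r/w=s_j-m_j-rw$. For any constants $u$ and $u'$,

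$$Q(Z;u,u')\equiv\Big\langle\frac{u+u'r/w}{s_1s_2(Z+rw)}\Big\rangle=\frac1{\Delta^2}\sum_{j=1}^2(-1)^{j+1}\Big\{[u+u'(Z-m_j)]J_j(Z)-u'I_j\Big\}.$$

The terms containing $U$ take the same form after $\eta\to-\eta$. Hence

$$
\begin{aligned}
\langle Y\rangle&=Q(T;T,1)+Q(U;U,1),\\
\langle F_0\rangle&=\frac{(a^2b^2-TU+r^2)\langle X\rangle-m_1I_1-m_2I_2}{4r^2}+\frac14\sum_{Z=T,U}Q(Z;a^2+b^2,\lambda_Z).
\end{aligned}\tag{15}
$$

The function $\Omega$ is rational in $w$ and vanishes as $w\to\infty$. Its only poles are the four simple zeros of $s_1s_2$. Evaluating the residues gives

$$\Omega=\sum_{j=1}^4d_j\sigma_j,\qquad \sigma_j=\frac1{1+e^{\eta-\eta_j}},$$

where

$$\eta_{1,2}=\pm\ln\xi,\quad d_1=\frac{a^2}{\Delta^2},\quad d_2=\frac{b^2}{\Delta^2},\qquad\eta_{3,4}=\pm i(\phi-\pi),\quad d_{3,4}=\frac{|a||b|}{\Delta^2}e^{\pm i\phi_{ab}}.\tag{16}$$

Note that $\sum_jd_j=1$. Moreover $A=\sigma_T-\Omega$ and $B=\Omega-\sigma_U$, with $\eta_T=\ln(T/r)$ and $\eta_U=\ln(r/U)$.

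One has $\langle\sigma_j(1-\sigma_l)\rangle=x/(1-e^{-x})$, where $x=\eta_j-\eta_l$. For any coefficients with $\sum_j e_j=0$, it follows that

$$\Big\langle\Big(\sum_je_j\sigma_j\Big)^2\Big\rangle=-\sum_{j,l}e_je_l\,G(\eta_j-\eta_l),\qquad G(x)=\frac x2\coth\frac x2-1 .$$

Therefore

$$
\begin{aligned}
\langle A^2+B^2\rangle&=2\sum_{j=1}^4d_j\big[G(\eta_T-\eta_j)+G(\eta_U-\eta_j)\big]-2\sum_{j,l=1}^4d_jd_l\,G(\eta_j-\eta_l),\\
\langle(A+B)^2\rangle&=2G(\eta_T-\eta_U).
\end{aligned}\tag{17}
$$

Inserting Eqs. (14)–(17) into Eq. (6) gives $W_g$ and $W_q$ in elementary functions.

### 3.2 Soft and collinear limits

For $a,b\neq0$ the singularities of $W_i$ at $T=0$ and $U=0$ are logarithmic. The zeros of the denominators of $\langle X\rangle$, $I_2$, $J_j$ and $Q$ are removable. Two nonintegrable limits remain.

**Soft limit.** As $\xi\to0$ one has $T\to b^2$ and $U\to a^2$, and only $F_0$ survives:

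$$r^2F_g\to\frac{\cos\phi}{2(\cosh\eta-\cos\phi)},\qquad r^2W_g\to(\pi-\phi)\cot\phi,\qquad r^2W_q\to0.\tag{18}$$

Equation (15) shows that this limit commutes with the $\eta$ integral. The two terms of $r^2\langle F_0\rangle$ tend to $\frac12(\pi-\phi)\cot\phi\pm\frac12\ln\xi$, and the logarithms cancel. The corrections are $O(\xi\ln\xi)$.

**Collinear limit.** Measure $\phi$ modulo $2\pi$, write $(\eta,\phi)=\theta(\cos\psi,\sin\psi)$, and let $\theta\to0$. Then

$$s_1\to r\theta^2,\quad r\to z\bar z\Delta^2,\quad T+r\to\bar za^2+zb^2,\quad U+r\to za^2+\bar zb^2 .$$

It follows that $r^2F_0\to1/\theta^2$ and $r^2Y\to2z\bar z/\theta^2$. Equation (16) gives

$$A\simeq-B\simeq\frac{2|a||b|\cos(\psi+\phi_{ab})}{\Delta^2\theta}.$$

In four dimensions we thus obtain

$$r^2F_i\to\frac{z\bar z}{2N\theta^2}\big[P_i(z)+\kappa_i(z)\cos2(\psi+\phi_{ab})\big],\tag{19}$$

$$P_g=\frac{2N(1-z\bar z)^2}{z\bar z},\qquad P_q=\frac{z^2+\bar z^2}2,\qquad\kappa_g=2Nz\bar z,\qquad\kappa_q=-z\bar z .$$

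In $4+2\epsilon$ dimensions the squared cosine averages to $1/(2+2\epsilon)$. The averaged bracket is then $P_i+\epsilon P_i'+O(\epsilon^2)$, with $P_g'=0$ and $P_q'=z\bar z$.

### 3.3 Cancellation of divergences and finite vertex

We use two-cutoff slicing [16], with $\xi_0,\delta\to0$. For now we set $\mu=\mu_R=\mu_F$. We write $L=\ln(p^2/\mu_F^2)$ and $f_z=f(\bar zp/z)$. In four dimensions the measure is

$$\rho(k)\,d^2k=\frac{\bar\alpha_s}\pi\frac{d\xi}\xi\,d\phi,\qquad \Big|\frac{d\xi}\xi\Big|=\frac{dz}{z\bar z}.$$

*Soft region, $\xi<\xi_0$.* The angular weight is $\sin^{2\epsilon}\phi$ on $(0,\pi)$. One integration by parts shows that the average of $(\pi-\phi)\cot\phi$ is exactly $1/(2\epsilon)$. This region gives

$$\delta_{ig}f(0)\,\frac{\bar\alpha_s}{2\epsilon^2}\frac{e^{-\gamma_E\epsilon}}{\Gamma(1+\epsilon)}\Big(\frac{\xi_0^2p^2}{\mu^2}\Big)^\epsilon .$$

Adding $\delta_V$ removes the double pole and leaves

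$$\delta_{ig}f(0)\,\bar\alpha_s\left[\frac1\epsilon\Big(\ln\xi_0+\frac{\beta_0}{4N}\Big)+\ln^2\xi_0+L\ln\xi_0+\frac{\pi^2}6+\frac v4\right].\tag{20}$$

*Collinear region, $\xi>\xi_0$ and $\theta<\delta$.* This region gives

$$\frac{\alpha_s}{2\pi}\int_0^{1-\xi_0}dz\,z^{-2\epsilon}f_z\left[\Big(\frac1\epsilon+L+\ln(\bar z^2\delta^2)\Big)P_i+P_i'\right].\tag{21}$$

*Counterterm.* Renormalizing the gluon FF in the Born term adds

$$-\frac{\alpha_s}{2\pi\epsilon}\left[\int_0^{1-\xi_0}dz\,z^{-2\epsilon}f_zP_i+\delta_{ig}f(0)\Big(2N\ln\xi_0+\frac{\beta_0}2\Big)\right].\tag{22}$$

Here the plus distribution of the DGLAP kernel is written with the cutoff $\xi_0$. All poles cancel in the sum of Eqs. (20)–(22).

*Strip, $\xi>\xi_0$ and $|\phi|<\delta<\theta$.* This region is finite, and only Eq. (19) contributes to it as $\delta\to0$. The $\theta$ integral gives $-\ln|\sin\psi|$. The integrals of this function against $1$ and $\cos2\psi$ are $2\pi\ln2$ and $\pi$. The strip therefore gives

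$$\frac{\alpha_s}{2\pi}\int_0^{1-\xi_0}dz\,f_z\,\big[2\ln2\;P_i+\kappa_i\cos2\phi_{ab}\big].\tag{23}$$

*Remaining region, $\xi>\xi_0$ and $\delta<\phi<2\pi-\delta$.* Here $\eta$ is unrestricted, so the integrand is $r^2W_if(k)$. We subtract and add back

$$\frac{z\bar zP_i}{2N}\,(\pi-\phi)\cot\phi\;f_z .$$

The $\kappa_i$ term of Eq. (19) integrates to zero over $\eta$, so this subtraction removes the $1/|\phi|$ singularity. By Eq. (18) it also removes the soft singularity. Both cutoffs can then be dropped in the difference, which we call ${\cal R}_i$.

Since $\int_\delta^{2\pi-\delta}(\pi-\phi)\cot\phi\,d\phi\to-2\pi\ln2\delta$, the term added back is

$$-\frac{\alpha_s}{2\pi}\int_0^{1-\xi_0}dz\,f_z\;2\ln(2\delta)\,P_i.\tag{24}$$

In the sum of Eqs. (20)–(24), the terms in $\ln\delta$ and $\ln2$ cancel. The terms in $\ln\xi_0$ complete the plus distributions. Finally we express the coupling in $\rho(p)$ at $\mu_R$. The NLO vertex is

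$$
\boxed{\begin{aligned}
{\cal V}_g[f]={}&f(0)\left\{1+\frac{\bar\alpha_s}4\left[v+\frac{2\pi^2}3+\frac{\beta_0}N\ln\frac{\mu_R^2}{\mu_F^2}\right]\right\}+{\cal R}_g[f]\\
&+\bar\alpha_s\int_0^1dz\,f_z\left\{\frac{(1-z\bar z)^2}z\left[\frac L{(1-z)_+}+2\Big(\frac{\ln(1-z)}{1-z}\Big)_+\right]+z\bar z\cos2\phi_{ab}\right\},
\end{aligned}}\tag{25}
$$

$$\boxed{{\cal V}_q[f]=\frac{\alpha_s}{2\pi}\int_0^1dz\,f_z\left\{\frac{z^2+\bar z^2}2\,(L+2\ln\bar z)+z\bar z\,(1-\cos2\phi_{ab})\right\}+{\cal R}_q[f],}\tag{26}$$

with the convergent two-dimensional integrals

$${\cal R}_i[f]=\frac{\bar\alpha_s}\pi\int_0^\infty\frac{d\xi}\xi\int_0^{2\pi}d\phi\left[r^2W_i\,f(k)-\frac{z\bar zP_i(z)}{2N}(\pi-\phi)\cot\phi\;f_z\right].\tag{27}$$

In $v$ one sets $a=p-b$, and in the $z$ integrals $a=p/z-b$.

The terms in $\cos2\phi_{ab}$ come from the linear polarization of the gluon that the two Reggeons produce. They average to zero when one Reggeon goes on shell, so they cannot be read off the forward emission function.

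## 4 Rates and multiplicities with collinear PDFs

The predictions of Ref. [1] use collinear PDFs. In that language Eq. (12) becomes

$${\cal E}_i=\sum_j\int_{x_H/z_H}^1d\vartheta\;\zeta f_j(\zeta,\mu_F)\,{\sf C}_{ji}(\vartheta),\qquad\zeta=\frac{x_H}{z_H\vartheta}.\tag{28}$$

At NLO,

$${\sf C}^{\rm NLO}_{ji}=\frac{C_j}N\Big[\delta_{ji}\,\delta(1-\vartheta)+\frac{\alpha_s}{2\pi}{\cal C}_{ji}\Big],$$

where $C_g=N$, $C_q=C_F$, and ${\cal C}_{ji}$ are the coefficients of Ref. [4].

We take moments $\int_0^1 d\vartheta\,\vartheta^\omega\,{\sf C}_{ji}$, so that small-$x$ logarithms become poles at $\omega=0$. We resum them for gluon (Section 4.1) and quark (Section 4.2) fragmentation, and then match to NLO (Section 4.3).

### 4.1 Gluon fragmentation

Catani and Hautmann [11] proved the following for a hard factor that is finite as $b\to0$. Its leading $\overline{\rm MS}$ tower is obtained by inserting

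$${\cal F}_\omega(b^2)=\gamma_sR(\gamma_s)\Big(\frac{b^2}{\mu_F^2}\Big)^{\gamma_s}g_\omega(\mu_F),\qquad\omega=\bar\alpha_s\big[2\psi(1)-\psi(\gamma_s)-\psi(1-\gamma_s)\big].\tag{29}$$

Here $g_\omega$ is the moment of the gluon PDF and $\gamma_s=\bar\alpha_s/\omega+O(\bar\alpha_s^4/\omega^4)$. The factor $R=1+\frac83\zeta_3\gamma_s^3+\dots$ is universal and is given to all orders in Ref. [11].

We therefore define

$$h_i(n,\gamma,M)=M\int\frac{d^2b}{\pi b^2}\Big(\frac{b^2}{p^2}\Big)^M{\cal V}_i[f_{n\nu}],\qquad0<{\rm Re}\,M<\tfrac12,\tag{30}$$

with each ${\cal V}_i$ taken at its lowest nonvanishing order.

For $i=g$ this is a convolution of two powers. We apply

$$\int\frac{d^2a}\pi\,(a^2)^\gamma e^{in\phi_a}e^{2ia\cdot x}=i^ne^{in\phi_x}(x^2)^{-\gamma-1}\frac{\Gamma(\frac n2+1+\gamma)}{\Gamma(\frac n2-\gamma)}$$

to both factors and invert the product. The result is

$$\boxed{{\sf C}_{gg}=R(\gamma_s)\,e^{\gamma_sL}\,\frac{\Gamma(1+\gamma_s)}{\Gamma(1-\gamma_s)}\,\frac{\Gamma(\frac n2+1+\gamma)\,\Gamma(\frac n2-\gamma-\gamma_s)}{\Gamma(\frac n2-\gamma)\,\Gamma(\frac n2+1+\gamma+\gamma_s)}.}\tag{31}$$

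Let $\chi_L=\chi+L$, and let primes denote $\partial_\gamma$. Expanding Eq. (31) and returning to $\vartheta$ space gives

$$\vartheta\,{\sf C}_{gg}\simeq\bar\alpha_s\chi_L+\frac{\bar\alpha_s^2}2\big(\chi_L^2+\chi'\big)\ln\frac1\vartheta+\frac{\bar\alpha_s^3}{12}\big(\chi_L^3+3\chi_L\chi'+\chi''+12\zeta_3\big)\ln^2\frac1\vartheta+\dots\tag{32}$$

The first term agrees with Ref. [4], where ${\cal C}_{gg}\to2N\chi_L/\vartheta$ as $\vartheta\to0$. The next two are the leading small-$x$ terms of the NNLO and N³LO emission functions.

### 4.2 Quark fragmentation

The vertex ${\cal V}_q$ grows like $\ln(p^2/b^2)$ as $b\to0$ (Appendix B). This logarithm builds up the sea-quark PDF. We follow the treatment of $F_2$ in Ref. [11] and apply Eq. (29) to $\partial{\cal E}_q/\partial\ln p^2$, whose hard factor is finite.

Set $\mu_F=|p|$. High-energy factorization gives

$$\frac{\partial{\cal E}_q}{\partial\ln p^2}=\gamma_s\,h_q\,R\,g_\omega .$$

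Collinear factorization gives ${\cal E}_q=(C_F/N)f_{q,\omega}+{\sf C}_{gq}\,g_\omega$. To the same accuracy, therefore,

$$\frac{\partial{\cal E}_q}{\partial\ln p^2}=\Big[\frac{C_F}N\gamma_{qg}+\gamma_s{\sf C}_{gq}\Big]g_\omega .$$

Here $\gamma_{qg}=\frac{\alpha_s}{6\pi}\big(1+\frac53\frac{\bar\alpha_s}\omega+\dots\big)$ is the resummed $\overline{\rm MS}$ anomalous dimension for one quark species [11].

Equating the two expressions and evolving the PDFs to a general $\mu_F$ yields

$$\boxed{{\sf C}_{gq}=R(\gamma_s)\,e^{\gamma_sL}\,h_q(n,\gamma,\gamma_s)-\frac{C_F}N\frac{\gamma_{qg}}{\gamma_s}.}\tag{33}$$

The function $h_q$ is the integral (30) of the explicit vertex (26). Equation (33) sums all terms $\alpha_s(\alpha_s/\omega)^j$ that multiply a quark FF, including the heavy-quark one. Appendix B shows that its pole at $\gamma_s=0$ cancels and that its first term agrees with Ref. [4].

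### 4.3 Matching to NLL/NLO⁺

Let $\delta{\sf C}_i$ be the part of Eq. (31) or (33) that is of order $\alpha_s^2$ and higher. A ladder started by a quark differs from one started by a gluon by the factor $C_F/N$ [11]. The matched coefficients are thus

$${\sf C}_{ji}={\sf C}^{\rm NLO}_{ji}+\frac{C_j}N\,\delta{\sf C}_i.\tag{34}$$

Inserted in Eqs. (28), (11) and (13), they retain the full NLL/NLO⁺ accuracy at any $x_H$. They add the leading small-$x$ tower of every channel without double counting. The PDFs must be evolved with small-$x$ resummed anomalous dimensions in the same scheme.

For standard LHC tagging the meson also has small $x$. The same replacement then applies to $c_M$.

## 5 Toward precision in forward-plus-central production

We have extended the description of rapidity-interval rates and angular multiplicities from NLL in ΔY to NLL in both ΔY and $\ln(1/x_H)$. The vertex (25)–(27) is process independent. Placed between two UGDs, it also gives the single-inclusive spectrum of a central hadron at NLL.

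The result has three limitations.

- Full NLL accuracy in $\ln(1/x_H)$ holds in the UGD form, Eq. (12). With $\overline{\rm MS}$ PDFs we have resummed the first tower of each channel. The second gluon tower also needs the next-to-leading correction to the universal factor $R$, which we have not computed.
- We work at leading twist with two-Reggeon exchange. Saturation, double-parton scattering and quark-mass corrections are not included. Threshold logarithms and logarithms of transverse-momentum ratios are not resummed.
- The size of the new terms, and their effect on the natural stability reported in Ref. [1], require a numerical study.

## Appendix A: The two-loop cusp constant

Weight the tagged parton with $z$, sum over species, and integrate over $p$ at fixed $a$ and $b$. The functions $W_i$ are symmetric under $p\leftrightarrow k$, and $z+\bar z=1$. The counterterm drops out by the momentum sum rule. The result must therefore be $K_r$ of Eq. (9).

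At fixed $\xi$ and $\phi$ one has $d^2p/p^2=d^2\Delta/\Delta^2$. So $K_r/\rho(\Delta)$ follows from Eqs. (25)–(27) with $f\to z$. We choose $\mu_R=\mu_F=|\Delta|$, which gives $L=\ln z^2$.

Take $|\Delta|\ll|a|$. Then $v$, $r^2X$ and $A+B$ vanish, and $\cos2\phi_{ab}\to1$. With $C=\cosh\eta$, $c=\cos\phi$ and $h=\cosh\ln\xi$,

$$r^2F_0=\frac14\left[\frac c{C-c}-\frac h{C+h}+\frac{1+hC}{(C-c)(C+h)}\right],$$

$$r^2Y=\frac1{2(C-c)(C+h)},\qquad\frac{r^2A^2}{a^2b^2}=\frac{\sinh^2\eta}{4(C-c)^2(C+h)^2}.$$

It is easier to integrate over $\phi$ first, with the cut $|\eta|>\delta$. Repeating the derivation of Eq. (23) with this cut only changes $\kappa_i\to-\kappa_i$.

Let $[\![\cdot]\!]=\pi^{-1}\int d\ln\xi\,d\eta\,d\phi\,(\cdot)$. We use

$$\int\frac{d\phi}{C-c}=\frac{2\pi}{|\sinh\eta|},\qquad\int\frac{d\ln\xi}{C+h}=\frac{2\eta}{\sinh\eta},$$

and their derivatives in $C$. This gives

$$
\begin{aligned}
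\Big[\!\!\Big[r^2F_0-\frac c{2(C-c)}\Big]\!\!\Big]&=\int_0^\infty\frac{4\eta\,d\eta}{e^{2\eta}-1}=\frac{\pi^2}6,\\
[\![r^2Y]\!]&=\int_\delta^\infty\frac{4\eta\,d\eta}{\sinh^2\eta}=4-4\ln2\delta,\\
\Big[\!\!\Big[r^2Y-\frac{2r^2A^2}{a^2b^2}\Big]\!\!\Big]&=\int_\delta^\infty\frac{4(\eta\coth\eta)'\,d\eta}{\sinh^2\eta}=\frac{20}9-\frac83\ln2\delta .
\end{aligned}
$$

The subtraction in ${\cal R}_i$ cancels the terms in $\ln2\delta$. There the weight $z$ averages to $\frac12$, by the symmetry $\xi\to1/\xi$. Listing in turn the contact term, the $z$ integral and ${\cal R}_i$, we find

$$
\begin{aligned}
\frac{K_r}{\rho(\Delta)}-1&=\bar\alpha_s\left\{\frac{\pi^2}6+\Big[\frac{67}{18}-\frac{\pi^2}3-\frac1{12}\Big]+\frac12\Big[\frac{\pi^2}6-4+\frac49\Big]\right\}
+\frac{\alpha_sn_f}{2\pi}\left\{\Big[-\frac{13}9+\frac13\Big]+\frac59\right\}\\
&=\frac{\bar\alpha_s}4\Big(\frac{67}9-\frac{\pi^2}3-\frac{10\,n_f}{9N}\Big).
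\end{aligned}
$$

This is the known soft limit of the NLL kernel [3]. It tests the constant $2\pi^2/3$, the polarization terms and $P_q'$.

## Appendix B: The on-shell limit

**Real emission.** Let $b\to0$ at fixed $p$ and $k$. Define

$$\vartheta=1-\bar\vartheta=\frac w{w+\xi},\qquad l=\bar\vartheta p-\vartheta k,\qquad S=1+\vartheta\bar\vartheta\,\frac{p\cdot k}{l^2}.$$

Then $T+rw\to k^2/\bar\vartheta$ and $U+r/w\to p^2/\vartheta$. Equations (7) and (16) give

$$1+r^2F_0\to S,\qquad r^2X\to\vartheta\bar\vartheta,\qquad r^2Y\to\vartheta\bar\vartheta\,(2S-1),$$

$$A\to-2\vartheta\bar\vartheta\;b\cdot\Big(\frac k{k^2}+\frac l{l^2}\Big),\qquad B\to2\vartheta\bar\vartheta\;b\cdot\Big(\frac l{l^2}-\frac p{p^2}\Big).$$

After averaging over the direction of $b$,

$$1+r^2F_g\to\frac{\vartheta\bar\vartheta P_g(\vartheta)}{2N}\,S,\qquad r^2F_q\to\frac{\vartheta\bar\vartheta P_q(\vartheta)}{2N}\Big(S-1+\frac{C_F}N\Big).$$

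These are the gluon–Reggeon $\to gg$ and $\to q\bar q$ densities [17] on which the forward emission function is built.

**Virtual correction.** For $|b|\ll|k|\ll|p|$, gluons with $\eta<0$ are emitted with weight

$$\frac{\alpha_s}{2\pi}\frac{dk^2}{k^2}P_g(\vartheta)\,d\vartheta,\qquad \bar\vartheta>\frac{|k|}{|p|}.$$

The azimuthal average of Eq. (4) gives

$$\frac{\bar\alpha_s}4\,v\to\frac{\bar\alpha_s}4\Big(\frac{\beta_0}N\ell-\ell^2\Big)=-\frac{\alpha_s}{2\pi}\int_{b^2}^{p^2}\frac{dk^2}{k^2}\Big(2N\ln\frac{|p|}{|k|}-\frac{\beta_0}2\Big).$$

This is exactly the term that completes $P_g$ to the DGLAP kernel of the incoming gluon. It requires the $-\ell^2$ in Eq. (4).

**The $\overline{\rm MS}$ constant in Eq. (33).** Choose $|b|\ll\Lambda\ll|p|$. For $|k|>\Lambda$, our integrand and FF subtraction coincide with those of Ref. [4]. For $|k|<\Lambda$ one has $f\to1$, $Y\to X$ and $B\to0$. With $T=(k-b)^2$,

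$$8Np^2W_q\to\Big(1-\frac1{N^2}\Big)\int_0^1dx\left[\frac1{xT+\bar xk^2}-\frac{x\bar x\,(T-k^2)^2}{b^2(xT+\bar xk^2)^2}\right].$$

Shift $k\to k+xb$ and integrate over $d^2k/\pi$. The two terms give $\ln(\Lambda^2/b^2)+2$ and $\frac13\ln(\Lambda^2/b^2)+\frac59$. This region therefore contributes

$$\frac{\alpha_s}{6\pi}\frac{C_F}N\Big[\ln\frac{\Lambda^2}{b^2}+\frac{13}6\Big]$$

to ${\cal V}_q$. Its contribution to Eq. (33) as $\gamma_s\to0$, including the $\gamma_{qg}$ term, is

$$\frac{\alpha_s}{6\pi}\frac{C_F}N\left[\Big(\frac1{\gamma_s}+\ln\frac{\Lambda^2}{\mu_F^2}+\frac{13}6\Big)-\Big(\frac1{\gamma_s}+\frac53\Big)\right]
=\frac{\alpha_s}{2\pi}\frac{C_F}N\int_0^1d\vartheta\Big[P_q(\vartheta)\ln\frac{\Lambda^2}{\mu_F^2}+\vartheta\bar\vartheta\Big].$$

The right-hand side is the $\overline{\rm MS}$-subtracted initial-state collinear term of the on-shell calculation. Hence Eq. (33) reproduces the $\omega=0$ moment of ${\cal C}_{gq}$ for all $n$ and $\nu$.
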